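\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent{\em Proof:}}{\hfill$\square$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\ad}{ad}

\title{\bf Resolvent Algebras of Non--Abelian Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

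\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the commutation relations of every finite dimensional real Lie algebra can be written as polynomial identities between resolvents. For a Lie algebra with $k$ generators we give $k$ explicit identities, depending on spectral parameters. They hold for $k$ selfadjoint operators if and only if these operators generate a unitary representation of the simply connected group. No assumption on domains is made. Identities of this kind define a resolvent algebra $\cR(X,\sigma)$ for every locally finite Lie algebra $X$ with a 2--cocycle $\sigma$, extending that of the canonical commutation relations. This C*--algebra is nuclear and is graded by the finite dimensional subalgebras of $X$, with the twisted group C*--algebras as components. All its irreducible representations come from projective unitary representations of subalgebras. We use it to extend a theorem of Buchholz and Grundling on almost inner actions to all finite dimensional Lie algebras and to weakly dense domains. Finally, we show that the construction has no counterpart for the unitary representations of the Virasoro algebra with a given central charge.
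\end{abstract}

\section{Introduction and Framework}

The generators of continuous symmetries in quantum physics are usually unbounded. Their commutation relations make sense only on a suitable domain, and even then they need not come from a unitary representation of the symmetry group \cite{Ne}. The standard integrability criteria therefore start from a common dense domain and add an analytic hypothesis \cite{Ne,FSSS,JoMo}.

For a few Lie algebras one can do better. Two selfadjoint operators generate a representation of $\RR^2$ exactly when their resolvents commute. In terms of $R(\lambda,f)=(i\lambda+G_f)^{-1}$, the integrable form of the canonical commutation relations is
\begin{equation}\label{ccr}
[R(\lambda,f),R(\mu,g)]=i\sigma(f,g)\,R(\lambda,f)R(\mu,g)^2R(\lambda,f)\,,
\end{equation}
see \cite{BuGr1} and also \cite{Ka,Sch}. Schm\"udgen found a similar description for the Lie algebra of the $ax+b$ group \cite{Sch}. Such identities can be imposed in an abstract C*--algebra, and this is how Buchholz and Grundling defined the resolvent algebra of a symplectic space \cite{BuGr1}. In \cite{BuGr2} they showed that it arises from ``almost inner'' actions of abelian Lie algebras on primitive C*--algebras. They asked for an extension to non--abelian Lie algebras, and pointed out that their assumptions on domains would have to be relaxed for this purpose.

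The first obstacle is to find the relations. In the non--abelian case the commutator of two resolvents contains the unbounded operator $G_{[f,g]}$, and moving it through further resolvents produces further unbounded operators. To our knowledge no substitute for (\ref{ccr}) was known even for $su(2)$. We will see that one always exists, provided one considers sufficiently long products of resolvents with suitably shifted arguments. The setting is as follows.

\medskip\noindent
\textbf{Definition:} A \emph{pseudo--resolvent} in a C*--algebra is a function $R$ on $\CC\setminus i\RR$ with
\[
R(z)-R(z')=i(z'-z)R(z)R(z')\,,\qquad R(z)^*=R(-\bar z)\,.
\]
It is analytic, and $\|R(z)\|\le|{\rm Re}\,z|^{-1}$. We write $S(z)\doteq iR(z)$. If $R(z)=(iz+G)^{-1}$ with $G$ selfadjoint, then $S(z)=(z-K)^{-1}$ with $K\doteq iG$.

\medskip
Let $X$ be a real Lie algebra which is \emph{locally finite}, i.e.\ every finite subset lies in a finite dimensional subalgebra. This covers all finite dimensional and all abelian Lie algebras. A \emph{word} is a finite sequence $w=(f_1,\dots,f_n)$ in $X$, and $w_j$ denotes $w$ with its $j$--th letter deleted. Put
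\[
v_j(t)\doteq e^{t_1\ad f_1}\cdots e^{t_{j-1}\ad f_{j-1}}f_j\,,\qquad t\in\RR^n .
\]
The coordinates of these vectors are \emph{exponential polynomials}, i.e.\ finite linear combinations of functions $\prod_j t_j^{m_j}e^{-z_jt_j}$ with $z_j\in\CC$. An exponential polynomial $p$ is \emph{decaying} if all $z_j$ occurring in it have positive real part. Given a pseudo--resolvent $R(\cdot,f)$ for each letter $f$, we assign to a decaying $p$ a polynomial $p[w]$ in these pseudo--resolvents by linear extension of
\[
\Big(\prod_j t_j^{m_j}e^{-z_jt_j}\Big)[w]\doteq
m_1!\,S(z_1,f_1)^{m_1+1}\cdots m_n!\,S(z_n,f_n)^{m_n+1}.
\]
For the empty word, $p$ is a number and $p[w]=p\,1$.

\medskip\noindent
\textbf{Definition:} A \emph{syzygy} of $w$ is a tuple $a=(a_1,\dots,a_n)$ of exponential polynomials such that $\sum_j a_j(t)v_j(t)=0$ for all $t$. The \emph{resolvent relation} belonging to a decaying syzygy is
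\begin{equation}\label{rel}
\sum_{j=1}^n\Big((\partial_ja_j)[w]+\big(a_j|_{t_j=0}\big)[w_j]\Big)=0\,.
\end{equation}

To include central extensions, let $\sigma$ be a real 2--cocycle on $X$. Let $\hX=X\oplus\RR c$ be the Lie algebra with $c$ central and $[f,g]_\sigma=[f,g]-\sigma(f,g)c$ for $f,g\in X$.

\medskip\noindent
\textbf{Definition:} The \emph{resolvent algebra} $\cR(X,\sigma)$ is the universal unital C*--algebra generated by pseudo--resolvents $R(\cdot,f)$, $f\in\hX$, subject to $R(z,c)=(iz+1)^{-1}1$ and to all resolvent relations of $\hX$.

\medskip\noindent
\textbf{Remark:} For abelian $X$, the word $(f,g,f,c)$ has the syzygy $(1,0,-1,\sigma(f,g)t_2)$. After multiplication by $e^{-\lambda t_1-\mu t_2-\lambda t_3-t_4}$ with $\lambda,\mu>0$, its relation is (\ref{ccr}).

\medskip
Our main result is Theorem \ref{main} in Sect.~2. It says that selfadjoint operators, assigned to generators of a finite dimensional Lie algebra, integrate to the group if and only if their resolvents satisfy (\ref{rel}). One syzygy per generator suffices, and it is given by Cramer's rule. In Sect.~3 we determine the structure and the irreducible representations of $\cR(X,\sigma)$. For symplectic spaces, the corresponding results on representations are due to Buchholz and Grundling \cite{BuGr1}, nuclearity and the type I property to Buchholz \cite{Bu}, and the grading to Georgescu and Iftimovici \cite{GeIf}. Sect.~4 answers the question of \cite{BuGr2} for finite dimensional Lie algebras. In Sect.~5 we prove that for the Virasoro algebra, which is not locally finite, the resolvents can be free of all relations.

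\section{Integrability}

In this section $X$ has finite dimension $d$ and $\Gamma$ is its simply connected Lie group. A cocycle is accommodated by replacing $X$ with $\hX$. Unitary representations are always strongly continuous.

The values of a pseudo--resolvent $R(\cdot,f)$ on a Hilbert space $\cH$ are commuting normal operators with a common kernel. Let $P_f$ be the projection onto the orthogonal complement of this kernel. On $P_f\cH$ the pseudo--resolvent is the resolvent of a selfadjoint operator $G_f$, and we put $U_f(s)\doteq e^{isG_f}P_f$. For a word $w$ let
\[
W_w(t)\doteq U_{f_1}(t_1)\cdots U_{f_n}(t_n)\,,\qquad
F_w(t)\doteq\exp(t_1f_1)\cdots\exp(t_nf_n)\in\Gamma\,.
\]
Since $S(z,f)=\int_0^\infty e^{-zs}U_f(s)\,ds$ for ${\rm Re}\,z>0$, we have
\begin{equation}\label{laplace}
p[w]=\int_{[0,\infty)^n}p(t)\,W_w(t)\,dt\,.
\end{equation}
Moreover, $\partial_jF_w(t)$ is the value at $F_w(t)$ of the right invariant vector field of $v_j(t)$. So syzygies are vector fields on $\RR^n$ which are annihilated by the differential of $F_w$. The first lemma shows that (\ref{rel}) expresses the same property for $W_w$.

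\begin{Lemma}\label{pde}
Let $a$ be a syzygy of $w$. Relation (\ref{rel}) holds for $e^{-\lambda\cdot t}a$, for all $\lambda\in\RR^n$ with sufficiently large components, if and only if
\begin{equation}\label{bulk}
\textstyle\sum_j a_j\,\partial_jW_w=0\quad\mbox{on }(0,\infty)^n
\end{equation}
in the sense of distributions and, for each $j$ and all $t\in[0,\infty)^n$ with $t_j=0$,
\begin{equation}\label{face}
a_j(t)\,U_{f_1}(t_1)\cdots U_{f_{j-1}}(t_{j-1})\,(1-P_{f_j})\,U_{f_{j+1}}(t_{j+1})\cdots U_{f_n}(t_n)=0\,.
\end{equation}
If this is so and $a$ is decaying, then (\ref{rel}) holds for $a$ itself.
\end{Lemma}
\begin{Proof}
For $\varphi\in C_c^\infty(\RR^n)$ put
\[
T(\varphi)\doteq\sum_j\Big(\int\partial_j(\varphi a_j)\,W_w+\int_{t_j=0}\varphi a_j\,W_{w_j}\Big)\,,
\]
where the integrals extend over the positive orthant and its faces. Whenever $e^{-\lambda\cdot t}a$ is decaying, one can insert $\varphi=e^{-\lambda\cdot t}$ by cutting off and using dominated convergence. By (\ref{laplace}) the result is the left hand side of the corresponding relation. The matrix elements of $T$ are exponentially bounded distributions supported in the orthant, so they are determined by their Laplace transforms at large real $\lambda$. It therefore suffices to show that $T=0$ is equivalent to (\ref{bulk}) and (\ref{face}).

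The vanishing of $T$ on the open orthant is (\ref{bulk}). Assume this, and apply it to $\varphi(t)\prod_j\chi(t_j/\varepsilon)$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. As $W_w$ is strongly continuous, the limit $\varepsilon\to0$ gives
\[
\sum_j\Big(\int\partial_j(\varphi a_j)\,W_w+\int_{t_j=0}\varphi a_j\,W_w\Big)=0\,.
\]
Hence $T(\varphi)=\sum_j\int_{t_j=0}\varphi a_j(W_{w_j}-W_w)$. This vanishes for all $\varphi$ exactly when (\ref{face}) holds.
\end{Proof}

\begin{Lemma}\label{nec}
The resolvents of the generators of a unitary representation $U$ of $\Gamma$ satisfy all resolvent relations.
\end{Lemma}
\begin{Proof}
Here $P_f=1$, so (\ref{face}) is trivial. On a smooth vector $\Psi$, equation (\ref{bulk}) follows from $W_w(t)\Psi=U(F_w(t))\Psi$ and the chain rule. Smooth vectors are dense, so Lemma \ref{pde} applies.
\end{Proof}

For the converse we need a supply of syzygies. A word of length $d$ is a \emph{frame} if the determinant $\Delta(t)\doteq\det(v_1(t),\dots,v_d(t))$, taken in some basis of $X$, is not identically zero. It is then non--zero almost everywhere. The following argument is familiar from control theory \cite{Kr}.

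\begin{Lemma}\label{frame}
If $\Sigma$ generates the Lie algebra $X$, there is a frame with letters in $\Sigma$.
\end{Lemma}
\begin{Proof}
Among the words in $\Sigma$ whose vectors $v_j(t)$ are linearly independent for some $t$, choose one, $w$, of maximal length $r$. Then $F_w$ embeds an open set $O\subset\RR^r$ as a submanifold $N\subset\Gamma$. For $f\in\Sigma$ and $t\in O$, the vectors of the word $(f,w)$ at $(0,t)$ are $f,v_1(t),\dots,v_r(t)$, and they are dependent by maximality. So the right invariant fields of the elements of $\Sigma$ are tangent to $N$. The same then holds for their brackets, whence $r=d$.
\end{Proof}

Fix such a frame $w$, and let $\Delta_{f,j}$ be the determinant $\Delta$ with $v_j$ replaced by $f$. Cramer's rule gives $\Delta f=\sum_j\Delta_{f,j}v_j$. Applying $e^{s\ad f}$, we see that
\begin{equation}\label{cramer}
\big(\Delta(t),-\Delta_{f,1}(t),\dots,-\Delta_{f,d}(t)\big)
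\end{equation}
is a syzygy of $(f,w)$ in the variables $(s,t)$. For large $\lambda\in\RR^d$ put
\begin{align*}
B(\lambda)&\doteq\big(e^{-\lambda\cdot t}\Delta\big)[w]\,,\\
B_f(\lambda)&\doteq-\sum_j\Big(\big(\partial_j(e^{-\lambda\cdot t}\Delta_{f,j})\big)[w]
+\big(e^{-\lambda\cdot t}\Delta_{f,j}|_{t_j=0}\big)[w_j]\Big)\,.
\end{align*}
The relation belonging to (\ref{cramer}), multiplied by $e^{-\mu s-\lambda\cdot t}$ with $\mu>0$, is
\begin{equation}\label{basic}
S(\mu,f)\,\big(\mu B(\lambda)-B_f(\lambda)\big)=B(\lambda)\,.
\end{equation}
If $P_f=1$, it says that $B(\lambda)$ maps $\cH$ into the domain of $K_f$ and $K_fB(\lambda)=B_f(\lambda)$. So it then holds for all $\mu$ if it holds for one. Integration by parts against a Jacobian is a known way to prove regularity of image measures, cf.\ \cite{RiSt}. What matters here is that the Jacobian is an exponential polynomial, so that the procedure stays within the polynomials in resolvents.

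\begin{Lemma}\label{suff}
Let $\Sigma$ be a finite generating set, and let $G_f$, $f\in\Sigma$, be selfadjoint operators whose resolvents satisfy (\ref{basic}) for all $f\in\Sigma$ and all large $\lambda$. Then there is a unitary representation $U$ of $\Gamma$ with $U(\exp sf)=e^{isG_f}$, $f\in\Sigma$.
\end{Lemma}
\begin{Proof}
Choose an open set $O\subset(0,\infty)^d$ which $F_w$ maps diffeomorphically onto a non--empty open set $\Omega\subset\Gamma$. Define a strongly continuous unitary function on $\Omega$ by $V(F_w(t))\doteq W_w(t)$, $t\in O$. By Lemma \ref{pde},
\[
\Big(\partial_s-\sum_j\Delta^{-1}\Delta_{f,j}\,\partial_j\Big)\,U_f(s)W_w(t)=0
\quad\mbox{on }(0,\infty)\times O\,.
\]
The map $F_w$ carries $\sum_j\Delta^{-1}\Delta_{f,j}\partial_j$ to the right invariant field of $f$. A continuous function which is annihilated, as a distribution, by a smooth nowhere vanishing real vector field is constant on its integral curves. So $U_f(s-\tau)V(\exp(\tau f)\gamma)$ is locally constant in $\tau$. Taking $s>|\tau|$ we obtain
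\begin{equation}\label{local}
V(\exp(\tau f)\gamma)=U_f(\tau)V(\gamma)\,,\qquad f\in\Sigma\,,
\end{equation}
for either sign of $\tau$, as long as the arc from $\gamma$ to $\exp(\tau f)\gamma$ stays in $\Omega$.

Let $N$ be the set of products of at most $2d$ factors $\exp(\tau f)$ with $f\in\Sigma$, $|\tau|<\varepsilon$. Choose $\varepsilon>0$ and a non--empty open set $\Omega'$ with $N\Omega'\subset\Omega$. There are arbitrarily small $u_0$ with $\Delta(u_0)\ne0$, and $N$ contains $F_w(u)F_w(u_0)^{-1}$ for $u$ near $u_0$. Hence $N$ is a neighbourhood of the identity.

By (\ref{local}), for $h\in N$ the operator $U(h)\doteq V(h\gamma)V(\gamma)^{-1}$ is the corresponding product of operators $U_f(\tau)$. It is therefore independent of $\gamma\in\Omega'$. It is strongly continuous in $h$, and for $h,h'$ near the identity
\[
U(hh')=V(hh'\gamma)V(h'\gamma)^{-1}\;V(h'\gamma)V(\gamma)^{-1}=U(h)U(h')\,.
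\]
Since $\Gamma$ is simply connected, this local homomorphism extends to a unitary representation. We have $U(\exp\tau f)=U_f(\tau)$ for small $\tau$, hence for all $\tau$.
\end{Proof}

Taken together, these lemmas prove the announced criterion.

\begin{Theorem}\label{main}
Let $X$ be a finite dimensional real Lie algebra with simply connected group $\Gamma$, let $\Sigma$ be a finite set generating $X$, and let $w$ be a frame in $\Sigma$. For arbitrary selfadjoint operators $G_f$, $f\in\Sigma$, on a Hilbert space the following are equivalent.
\begin{itemize}
\item[(i)] There is a unitary representation $U$ of $\Gamma$, necessarily unique, with $U(\exp sf)=e^{isG_f}$ for $f\in\Sigma$, $s\in\RR$.
\item[(ii)] The resolvents satisfy (\ref{rel}) for all words in $\Sigma$ and all their decaying syzygies.
\item[(iii)] $S(1,f)\big(B(\lambda)-B_f(\lambda)\big)=B(\lambda)$ for all $f\in\Sigma$ and all $\lambda\in\RR^d$ with sufficiently large components.
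\end{itemize}
\end{Theorem}

\noindent
\textbf{Example:} Let $X=su(2)$ with $[f,g]=h$, $[g,h]=f$, $[h,f]=g$, and take $\Sigma=\{f,g\}$. The word $(f,g,f)$ is a frame with $\Delta=-\sin t_2$. The relation for the letter $f$ holds automatically. For the letter $g$, the syzygy (\ref{cramer}) is, up to sign, $(\sin t_2,\,\sin t_1\cos t_2,\,-\cos t_1\sin t_2,\,-\sin t_1)$. Put
\[
Q_f=S(\lambda+i,f)S(\lambda-i,f)\,,\qquad C_f=\tfrac12\big(S(\lambda+i,f)+S(\lambda-i,f)\big)\,,
\]
and define $Q_g,C_g$ likewise with $\mu$ in place of $\lambda$. Let
\begin{align*}
A&=S(\lambda,f)\,Q_g\,S(\nu,f)\,,\\
A'&=Q_f\,S(\mu,g)\,\big(\nu S(\nu,f)-1\big)+\big(\mu\,C_fQ_g-\lambda\,Q_fC_g\big)S(\nu,f)\,.
\end{align*}
Then two selfadjoint operators $G_f,G_g$ are orthogonal components of an angular momentum if and only if $S(1,g)(A-A')=A$ for all $\lambda,\mu,\nu>0$.

\section{Structure of the resolvent algebra}

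Now let $X$ be locally finite, with cocycle $\sigma$. For a subalgebra $Y\subset X$ put $\hY=Y\oplus\RR c$. If $Y$ is finite dimensional, $\Gamma_Y$ denotes the simply connected group of $\hY$. A \emph{$\sigma$--representation} of $Y$ is a family of selfadjoint operators $G_f$, $f\in\hY$, with $G_c=1$, such that for each finite dimensional subalgebra $Z\subset Y$ the $G_f$, $f\in\widehat Z$, are the generators of a unitary representation of $\Gamma_Z$. A representation of $\cR(Y,\sigma)$ is \emph{regular} if all $P_f$ equal $1$. By Theorem \ref{main}, regular representations and $\sigma$--representations correspond bijectively, and they clearly have the same intertwiners. The next two lemmas deal with the remaining representations.

\begin{Lemma}\label{retract}
For each subalgebra $Y\subset X$ there is a unital *--homomorphism $\Pi_Y:\cR(X,\sigma)\to\cR(Y,\sigma)$ which sends $R(z,f)$ to $R(z,f)$ if $f\in\hY$ and to $0$ otherwise. In particular, the natural map $\cR(Y,\sigma)\to\cR(X,\sigma)$ is injective.
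\end{Lemma}
\begin{Proof}
We must check (\ref{rel}) for the proposed images. If all letters lie in $\hY$, it is a relation of $\cR(Y,\sigma)$. If two or more positions carry letters outside $\hY$, every term vanishes. If only $f_j$ lies outside, the only term left is $(a_j|_{t_j=0})[w_j]$. For $t_j=0$ we have $v_l(t)\in\hY$ for $l\ne j$, whereas $v_j(t)\notin\hY$. Hence $a_j|_{t_j=0}=0$. So $\Pi_Y$ exists, and it is a left inverse of the natural map.
\end{Proof}

\begin{Lemma}\label{central}
In any representation $\pi$ of $\cR(X,\sigma)$ the projections $P_f$ lie in the center of $\pi(\cR(X,\sigma))''$, and $\{f:P_f=1\}$ is a subalgebra of $\hX$ containing $c$.
\end{Lemma}
\begin{Proof}
The word $(h,-h)$ has the syzygy $(1,1)$. So (\ref{face}) gives $P_{-h}=P_h$, and (\ref{bulk}) gives $U_h(s)U_{-h}(s)=P_h$ for $s\ge0$. Thus $U_{-h}(s)=U_h(s)^*$.

Let $Z\subset\hX$ be the subalgebra generated by a finite set $\Sigma$, let $w$ be a frame for $Z$ in $\Sigma$, and put $E\doteq\bigwedge_{h\in Z}P_h$. For $h,h'\in Z$ the words $(h',w)$ and $(h',h,w)$ have syzygies with first component $\Delta(t)$. For the first word this is (\ref{cramer}). For the second, apply Cramer's rule to $e^{-s\ad h}h'$, where $s$ is the variable of $h$. By (\ref{face}) and continuity,
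\[
(1-P_{h'})\,W_w(0)=0\,,\qquad(1-P_{h'})\,U_h(s)\,W_w(0)=0\,,\quad s\ge0\,.
\]
The first equation gives $W_w(0)=EW_w(0)=E$. So $E$ is a product of projections $P_f$, $f\in\Sigma$, which proves the second assertion. The second equation now gives $U_h(s)E=EU_h(s)E$. Replacing $h$ by $-h$ and taking adjoints, we find that $E$ commutes with $U_h(s)$.

Take $\Sigma=\{f,g\}$. Since $E$ is a product of factors $P_f,P_g$ and is dominated by both, $(P_fP_gP_f)^m=E$ for some $m\ge1$. By positivity $P_fP_gP_f=E$. Thus $(P_f-E)P_g(P_f-E)=0$, and so $P_gP_f=E=P_fP_g$. Therefore $U_g(s)P_f=U_g(s)E=EU_g(s)=P_fU_g(s)$, which proves the first assertion.
\end{Proof}

It follows that every irreducible representation of $\cR(X,\sigma)$ has the form $\pi\circ\Pi_Y$, where $\hY=\{f:P_f=1\}$ and $\pi$ is a regular irreducible representation of $\cR(Y,\sigma)$.

Let $Y$ be finite dimensional. The subgroup $\exp\RR c\subset\Gamma_Y$ is closed and isomorphic to $\RR$ \cite[Sect.~3.18]{Va}. Inducing its character $e^{is}$ gives a $\sigma$--representation $U_Y$, so such representations exist. The twisted group algebra $C^*(Y,\sigma)$ is the norm closure of $U(L^1(\Gamma_Y))$, where $U$ is the direct sum of the irreducible $\sigma$--representations, one from each class. It is a quotient of $C^*(\Gamma_Y)$. Let $\cK(Y)$ be the closed linear span of the monomials $R(z_1,f_1)\cdots R(z_n,f_n)$ for which $f_1,\dots,f_n,c$ generate $\hY$. This is an ideal of $\cR(Y,\sigma)$.

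\begin{Lemma}\label{component}
The representation $\pi$ of $\cR(Y,\sigma)$ corresponding to $U$ maps $\cK(Y)$ isomorphically onto $C^*(Y,\sigma)$.
\end{Lemma}
\begin{Proof}
Monomials are injective in regular representations, and $\Pi_Z$ annihilates $\cK(Y)$ for $Z\subsetneq Y$. So the irreducible representations of the ideal $\cK(Y)$ are exactly the restrictions of the regular irreducible representations of $\cR(Y,\sigma)$. In particular $\pi$ is faithful on $\cK(Y)$.

The image of a monomial with letters $w$ is $U(m)$, where the measure $m$ is the image under $F_w$ of an integrable density. Since $L^1(\Gamma_Y)$ is an ideal in the measure algebra, $\cJ\doteq\{A\in\cK(Y):\pi(A)\in C^*(Y,\sigma)\}$ is a closed ideal of $\cK(Y)$. If $w$ is a basis of $\hY$, then $F_w$ is a local diffeomorphism almost everywhere, so $m$ is absolutely continuous. Thus $\cJ$ contains a monomial. No irreducible representation of $\cK(Y)$ annihilates this monomial, so $\cJ=\cK(Y)$.

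Decaying exponentials on the two half lines span a dense subspace of $L^1(\RR)$. Hence $\pi(\cK(Y))$ contains $\int\varphi(t)\,U(F_w(t))\,dt$ for all $\varphi\in L^1(\RR^n)$, whenever $w$ contains a basis of $\hY$. Any $\gamma\in\Gamma_Y$ is a finite product of exponentials. Prefixing a basis with parameters $0$, we can write $\gamma=F_w(t)$ with $F_w$ a submersion at $t$. Every continuous density supported near $\gamma$ is then the image of some $\varphi$. A partition of unity gives $U(C_c(\Gamma_Y))\subset\pi(\cK(Y))$, which proves surjectivity.
\end{Proof}

We can now describe the whole algebra. Write $Y\vee Z$ for the subalgebra generated by $Y$ and $Z$.

\begin{Theorem}\label{structure}
Let $X$ be a locally finite real Lie algebra with a 2--cocycle $\sigma$.
\begin{itemize}
\item[(i)] The regular representations of $\cR(X,\sigma)$ correspond bijectively to the $\sigma$--representations of $X$. The irreducible representations correspond bijectively to pairs consisting of a subalgebra $Y\subset X$ and an irreducible $\sigma$--representation of $Y$.
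\item[(ii)] The sum of the C*--algebras $\cK(Y)\cong C^*(Y,\sigma)$, taken over all finite dimensional subalgebras $Y$, is direct and dense in $\cR(X,\sigma)$, and $\cK(Y)\cK(Z)\subset\cK(Y\vee Z)$.
\item[(iii)] $\cR(X,\sigma)$ is nuclear. For finite dimensional $X$ it is of type I if and only if all $C^*(Y,\sigma)$, $Y\subset X$, are of type I.
\item[(iv)] $\cR(X,\sigma)$ is generated by the $R(\lambda,f)$ with $f\in X$, $\lambda\in\RR\setminus\{0\}$. If $X$ is abelian and $\sigma$ is non--degenerate, it is the resolvent algebra of \cite{BuGr1}.
\end{itemize}
\end{Theorem}
\begin{Proof}
Part (i) was shown above. In (ii) only directness remains. The map $\Pi_Y$ fixes $\cK(Z)$ pointwise if $Z\subset Y$ and annihilates it otherwise. Given a vanishing finite sum of non--zero components, apply $\Pi_Y$ with $Y$ minimal among their indices to get a contradiction.

(iii) Let $Y_1,\dots,Y_m$ be distinct finite dimensional subalgebras, forming a set closed under $\vee$ and ordered by non--increasing dimension. Put $\cJ_l=\cK(Y_1)+\dots+\cK(Y_l)$. The sum of a closed ideal and a C*--subalgebra is closed. So by induction $\cJ_l$ is a C*--algebra with ideal $\cJ_{l-1}$ and quotient $\cK(Y_l)$. C*--algebras of connected Lie groups are nuclear \cite{Co}, and nuclearity passes to quotients, extensions and inductive limits. Since $\cR(X,\sigma)$ is the inductive limit of the algebras $\cJ_m$, it is nuclear.

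The type I property passes to C*--subalgebras. Conversely, if $\dim X<\infty$, each irreducible representation restricts to an irreducible representation of some $\cK(Y)$. If that algebra is of type I, the range contains the compact operators.

(iv) The identity $R(z,f+sc)=R(z-is,f)$ holds in every irreducible representation. Together with analyticity in $z$ it gives the first claim. By \cite[Theorem~4.2 and Proposition~4.7]{BuGr1}, in an irreducible representation of the algebra defined there, the pseudo--resolvents vanish outside a subspace $Y$, and on $Y$ they are the resolvents of a regular Weyl system. Such a system is a $\sigma$--representation of $Y$. Conversely, each such pair defines a representation of that algebra, because its relations reduce to $0=0$ as soon as a letter lies outside $Y$. So the generators of the two algebras have the same irreducible representations, and the algebras coincide.
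\end{Proof}

For $X=su(2)$ and $\sigma=0$ no regular representation is faithful. There $G_f$ has discrete spectrum, whereas $\cK(\RR f)\cong C_0(\RR)$ for $f\neq0$. For solvable Lie algebras this does not happen, so our relations present a concrete algebra of resolvents.

\begin{Proposition}
If $X$ is finite dimensional and solvable, the regular representation $\pi_X$ of $\cR(X,\sigma)$ given by $U_X$ is faithful.
\end{Proposition}
\begin{Proof}
For each subalgebra $Y$, the group $\Gamma_Y$ embeds as a closed subgroup of $\Gamma_X$ \cite[Sect.~3.18]{Va}. Let $N$ be a small transversal through the identity. In the space of $U_X$, the functions supported in $\Gamma_YN\cong\Gamma_Y\times N$ form a subspace $\cH_Y\otimes L^2(N)$, on which $\Gamma_Y$ acts as $U_Y\otimes1$. Put $T_k\Psi=\Psi\otimes\eta_k$, where the $\eta_k$ are unit vectors with supports shrinking to the identity. Then $T_k^*U_X(\gamma)T_k$ equals $U_Y(\gamma)$ for $\gamma\in\Gamma_Y$. For other $\gamma$ it tends weakly to $0$, as one sees on functions with compact support modulo $\exp\RR c$. If $w$ has a letter outside $\hY$, then $F_w(t)\notin\Gamma_Y$ for almost all $t$, by analyticity. So $T_k^*\pi_X(A)T_k\to\pi_Y(\Pi_YA)$ weakly, first for monomials and then for all $A$.

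Let $V$ be any $\sigma$--representation of $Y$, and let $L$ be the left regular representation of the amenable group $\Gamma_Y/\exp\RR c$. Then $V\otimes L$ is a multiple of $U_Y$. Compressing it with almost invariant vectors of $L$ shows in the same way that the representation given by $V$ annihilates $\ker\pi_Y$. By Theorem \ref{structure}(i), every irreducible representation therefore annihilates $\ker\pi_X$.
\end{Proof}

\section{Almost inner actions}

Let $X$ be finite dimensional, let $\cA$ be a unital C*--algebra, and let $\delta$ be a Lie homomorphism from $X$ into the *--derivations of a unital *--subalgebra $\cA_0\subset\cA$. Let $\cA_1$ be the *--algebra of norm limits of those sequences $A_n\in\cA_0$ for which all $\delta_f(A_n)$ converge in norm. We assume:

\medskip\noindent
\textbf{(I$'$)} $\cA_0$ is weakly dense in some faithful irreducible representation of $\cA$.

\smallskip\noindent
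\textbf{(II)} For each $f\in X$ there is a non--zero pseudo--resolvent $R(\cdot,f)$ in $\cA$ with
\[
R(z,f)\,\delta_f(A)\,R(z,f)=i\,[A,R(z,f)]\,,\qquad A\in\cA_0\,.
\]

\noindent
\textbf{(III$'$)} $\cA_1$ has a non--zero left ideal $\cL$ such that, for each $f\in X$, one has $R(\lambda,f)\cL\subset\cL$ for all real $\lambda$ of sufficiently large modulus.

\medskip
Condition (II) is the almost inner property of \cite{BuGr2}. The other conditions used there are that $\cA_0$ is norm dense in the primitive algebra $\cA$ and contains the pseudo--resolvents. They imply (I$'$), and (III$'$) with $\cL=\cA_1$. We follow the plan of that paper, replacing commutators by quadratic forms.

Regard $\cA$ as acting on the space $\cH$ of the representation in (I$'$). By (II) the kernel of $R(z,f)$ is invariant under $\cA_0$, hence zero. So $S(z,f)=(z-K_f)^{-1}$ with $K_f$ skew--adjoint. Condition (II) can be written as $AR=R(A-i\delta_f(A)R)$. Thus $A\in\cA_0$ preserves the domain of $K_f$, and $[K_f,A]=\delta_f(A)$ there. Since $K_f$ is closed, the elements of $\cA_1$ also act boundedly on this domain in the graph norm.

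Let $\cS$ be a finite set of such operators, possibly coming from different families satisfying (II) and (III$'$). Let $\cD$ be the intersection of their domains, with the graph norm, and put $\cM\doteq\{A\in\cA_1:A\cH\subset\cD\}$. This is a two--sided ideal of $\cA_1$, and it is non--zero. Indeed, by (III$'$) each $K\in\cS$ admits a non--zero $B_K\in\cA_1$ with range in its domain. Any product of all the $B_K$, with elements of $\cA_0$ inserted between them, lies in $\cM$, and by (I$'$) some such product is non--zero.

Let $\cN\subset\cM$ be the *--ideal spanned by $\cM^*\cM$, and let $\cD_0\subset\cD$ be the span of $\cL\cN\cH$. This space is non--zero and invariant under $\cA_0$, hence dense in $\cH$. It is invariant under $S(\lambda,f)$ for large $|\lambda|$. So it is a core for each $K_f\in\cS$ of the family to which $\cL$ belongs.

\begin{Lemma}\label{schur}
Let $q$ be a continuous sesquilinear form on $\cD$ with $q(A^*\Phi,\Psi)=q(\Phi,A\Psi)$ for $A\in\cA_0$. Then there is a number $\kappa$ with $q(\Phi,\Psi)=\kappa\langle\Phi,\Psi\rangle$ for $\Phi\in\cD$, $\Psi\in\cD_0$.
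\end{Lemma}
\begin{Proof}
The hypothesis extends to $A\in\cA_1$ by continuity. Elements $B,B'\in\cM$ map $\cH$ boundedly into $\cD$ by the closed graph theorem, and $q(\Phi,B^*B'\Psi)=q(B\Phi,B'\Psi)$. So for each $C\in\cN$ there is a bounded operator $T_C$ with $q(\Phi,C\Psi)=\langle\Phi,T_C\Psi\rangle$ for $\Phi\in\cD$, $\Psi\in\cH$. For $C,C'\in\cN$ and $A\in\cA_0$, the identity $q(\Phi,CAC'\Psi)=q(A^*C^*\Phi,C'\Psi)$ gives
\[
T_C\,A\,C'=C\,A\,T_{C'}\,.
\]
By (I$'$) this holds for all $A\in\cB(\cH)$. Fixing $C'\ne0$ and letting $A$ run through the operators of rank one, we get $T_C=\kappa C$ with $\kappa$ independent of $C$.
\end{Proof}

The next proof transfers invariance from resolvents to groups in a graph norm. This is a standard method in the theory of operator commutation relations \cite{JoMo}.

\begin{Lemma}\label{integrate}
Let $\Sigma$ be a basis of $X$. There are a 2--cocycle $\sigma$ and a $\sigma$--representation $U$ of $X$ with $U(\exp sf)=e^{sK_f}$ for $f\in\Sigma$.
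\end{Lemma}
\begin{Proof}
Take $\cS=\{K_f:f\in\Sigma\}$. Define operators $K(g)$ on $\cD$, linear in $g\in X\oplus\RR c$, by $K(f)=K_f$ for $f\in\Sigma$ and $K(c)=i$. For $g,h\in X$ consider
\[
q(\Phi,\Psi)\doteq\langle K(h)\Phi,K(g)\Psi\rangle-\langle K(g)\Phi,K(h)\Psi\rangle-\langle\Phi,K([g,h])\Psi\rangle\,.
\]
Using $[K(g),A]=\delta_g(A)$ for $A\in\cA_0$, one finds
\[
q(\Phi,A\Psi)-q(A^*\Phi,\Psi)=\big\langle\Phi,(\delta_g\delta_h-\delta_h\delta_g-\delta_{[g,h]})(A)\,\Psi\big\rangle=0\,.
\]
As $q(\Psi,\Psi)$ is imaginary, Lemma \ref{schur} gives $\kappa=-i\sigma(g,h)$ with $\sigma$ real, bilinear and antisymmetric. Define $[\cdot,\cdot]_\sigma$ and $\ad$ on $\hX$ as before; the Jacobi identity is not yet known. On the closure $\cD_1$ of $\cD_0$ in $\cD$ we have
\begin{equation}\label{weak}
\langle K(h)\Phi,K(g)\Psi\rangle-\langle K(g)\Phi,K(h)\Psi\rangle=\langle\Phi,K([g,h]_\sigma)\Psi\rangle\,,\quad g,h\in\hX\,.
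\end{equation}

The formula $(J\Psi)(g)\doteq K(g)\Psi$ identifies $\cD$ with a closed subspace of the space of linear maps $\xi:\hX\to\cH$. Fix $f\in\Sigma$, and let $\widetilde K$ be the generator of the group $\xi\mapsto e^{sK_f}\circ\xi\circ e^{-s\ad f}$ on that space. Let $\Psi\in\cD_0$ and $\Psi'=S(\lambda,f)\Psi$ with $|\lambda|$ large. Both $\Psi'$ and $K_f\Psi'=\lambda\Psi'-\Psi$ lie in $\cD_0$. Since $\cD_0$ is a core for $K_f$, (\ref{weak}) shows that $K(g)\Psi'$ is in the domain of $K_f$ and
\[
K_fK(g)\Psi'-K([f,g]_\sigma)\Psi'=K(g)K_f\Psi'\,.
\]
This means $JS(\lambda,f)=(\lambda-\widetilde K)^{-1}J$ on $\cD_0$. The formula $e^{s\widetilde K}=\lim_m(1-s\widetilde K/m)^{-m}$ now shows that $e^{sK_f}$ restricts to a strongly continuous group on $\cD_1$, with
\begin{equation}\label{cov}
K(g)\,e^{sK_f}=e^{sK_f}K(e^{-s\ad f}g)\quad\mbox{on }\cD_1\,.
\end{equation}

By (\ref{weak}) and (\ref{cov}), $K(k)$ vanishes on $\cD_1$ for $k=[e^{-s\ad f}g,e^{-s\ad f}h]_\sigma-e^{-s\ad f}[g,h]_\sigma$. This element is a multiple of $c$ because $X$ is a Lie algebra, so $k=0$. Differentiating in $s$ gives the Jacobi identity, i.e.\ $\sigma$ is a cocycle.

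Finally, let $w$ be a word in $\Sigma\cup\{c\}$ and $\Psi\in\cD_1$. By (\ref{cov}), $W_w(t)\Psi$ is continuously differentiable with $\partial_jW_w(t)\Psi=K(v_j(t))W_w(t)\Psi$. So (\ref{bulk}) holds for every syzygy. Lemma \ref{pde} and Theorem \ref{main}, applied to $\hX$, yield $U$.
\end{Proof}

This leads to the non--abelian form of the main theorem of \cite{BuGr2}.

\begin{Theorem}\label{action}
Let a finite dimensional real Lie algebra $X$ act on $\cA$ such that (I$\,'$), (II) and (III$\,'$) hold. Let $\cR\subset\cA$ be the C*--algebra generated by the pseudo--resolvents.
\begin{itemize}
\item[(i)] There are a 2--cocycle $\sigma$, a function $\vartheta:X\to\RR$ and a *--homomorphism from $\cR(X,\sigma)$ onto $\cR$ which maps the generator $R(z,f)$, $f\in X$, to the given element $R(z+i\vartheta(f),f)$. It is a regular representation on $\cH$, and $\cA$ contains the corresponding image of $C^*(X,\sigma)$.
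\item[(ii)] The algebra $\cR$ and the class $[\sigma]\in H^2(X,\RR)$ do not depend on the choice of pseudo--resolvents satisfying (II) and (III$\,'$).
\item[(iii)] Every 2--cocycle $\sigma$ and every irreducible regular representation $\pi$ of $\cR(X,\sigma)$ arise in this way, with $\cA=\pi(\cR(X,\sigma))$.
\end{itemize}
\end{Theorem}
\begin{Proof}
(i) Let $K^U_f$ be the skew--adjoint generators of the representation in Lemma \ref{integrate}. Pairing with smooth vectors, which form a core, shows that $K(f)\subset K^U_f$. Given $f\in X$, add $K_f$ to $\cS$. The operator $K_f-K(f)$ commutes with $\cA_0$ on $\cD$, so by Lemma \ref{schur} it is a constant $i\vartheta(f)$ on $\cD_0$. As $\cD_0$ is a core for $K_f$, we get $K_f-i\vartheta(f)\subset K^U_f$. Both operators are skew--adjoint, so they are equal. The claim now follows from Theorem \ref{structure}.

(ii) For a second family $K'_f$, the same argument with $\cS=\{K_f,K'_f\}$ shows that $K'_f-K_f$ is a constant. So $\cR$ is unchanged, and $K^{U'}_f=K^U_f+i\tau(f)$ with $\tau(f)\in\RR$. On the common space of smooth vectors one reads off that $\tau$ is linear and $\sigma'(f,g)-\sigma(f,g)=\tau([f,g])$.

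(iii) Let $U$ correspond to $\pi$. Put $\cA_0=\CC1+U(C_c^\infty(\Gamma_X))$, which lies in $\cA$ by Lemma \ref{component}, and $\delta_f=[K_f,\cdot\,]$. Then (I$'$) and (II) hold. Let $\cL\subset\cA_1$ be the completion of $U(C_c^\infty(\Gamma_X))$ in the norm
\[
\textstyle\|B\|+\sum_{f\in\Sigma}\big(\|K_fB\|+\|K_fB^*\|\big)\,.
\]
It is a left ideal of $\cA_1$ because $K_fAB=\delta_f(A)B+AK_fB$. By the covariance relation (\ref{cov}) for $U$, left multiplication by $U(\exp sf)$ is a strongly continuous, exponentially bounded group on $\cL$. Taking Laplace transforms gives (III$'$).
\end{Proof}

\section{Absence of relations}

Syzygies exist because a long product of one--parameter groups has more parameters than the group has dimensions. We now show that, when the dimensions are large enough, there are no relations at all.

Let $M$ be a connected real analytic manifold with a smooth volume form. Let $\cF$ be a finite set of at least two complete, analytic, volume preserving vector fields, with flows $\phi^f_s$. Fix $n\ge1$ and assume:

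\medskip\noindent
$(*)$ There is a point of $M$ at which no $f\in\cF$ vanishes and at which, for any distinct $f,g\in\cF$, the values of the Lie algebra generated by $f,g$ span a space of dimension larger than $n$.

\medskip\noindent
Then this holds at all points outside a proper closed analytic subset $Z\subset M$. For each $f\in\cF$ let $V_f$ be an arbitrary continuous unitary one--parameter group on a fixed Hilbert space $\cH_0\ne\{0\}$. Define $K_f$ on $L^2(M,\cH_0)$ by
\[
(e^{sK_f}\Psi)(x)=V_f(s)\,\Psi(\phi^f_{-s}x)\,.
\]

Let $\cO$ be the algebra of rational functions which vanish at infinity and have no poles on $i\RR$. A \emph{reduced polynomial} of length at most $n$ is an element of $\CC\oplus\bigoplus_w\cO^{\otimes m}$. Here $w=(f_1,\dots,f_m)$ runs over the words in $\cF$ with $1\le m\le n$ and $f_j\ne f_{j+1}$. Its \emph{value} is obtained by substituting $\varphi_1(K_{f_1})\cdots\varphi_m(K_{f_m})$ for $\varphi_1\otimes\dots\otimes\varphi_m$. Every polynomial in the resolvents can be reduced by means of the resolvent equation alone. We write $A=\kappa+\sum_fA_f$, where $\kappa\in\CC$ and $A_f$ collects the words ending in $f$.

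\begin{Lemma}\label{singular}
If $A$ has length at most $n$ and value $0$, then $\kappa=0$ and each $A_f$ has value $0$.
\end{Lemma}
\begin{Proof}
For $\xi,\eta\in\cH_0$ and $\psi\in C_c(M)$, the function $x\mapsto\langle\eta,(A_f\,\psi\xi)(x)\rangle$ is continuous and has the form $\int\psi\,d\nu_{f,x}$. The measure $\nu_{f,x}$ is a finite sum of images of integrable densities under the analytic maps
\[
F(t)=\phi^{f_m}_{-t_m}\circ\dots\circ\phi^{f_1}_{-t_1}(x)\,,\qquad f_m=f\,.
\]
By assumption $\kappa\langle\eta,\xi\rangle\,\epsilon_x+\sum_f\nu_{f,x}=0$ for every $x$, where $\epsilon_x$ is the point mass. It suffices to show that these summands are mutually singular when $x\notin Z$.

For such $x$, the map $F$ has maximal rank $r$, with $1\le r\le n$, and avoids $Z$, outside a closed null set. So the image of a density is carried by countably many $r$--dimensional analytic submanifolds $N\subset M\setminus Z$ to which $f$ is tangent. It is absolutely continuous with respect to $r$--dimensional Hausdorff measure. In particular it has no atoms, and images with different $r$ are mutually singular.

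Now let $N'$ be such a submanifold of the same dimension $r$, belonging to a word ending in $g\ne f$. If $N\cap N'$ had positive $r$--dimensional measure, then by analyticity $N$ and $N'$ would share an open piece. Both $f$ and $g$, and hence all their brackets, would be tangent to this piece. That is impossible outside $Z$. So $N\cap N'$ is a null set, and the claim follows.
\end{Proof}

\begin{Lemma}\label{free}
A non--zero reduced polynomial of length at most $n$ has non--zero value.
\end{Lemma}
\begin{Proof}
We use induction on the length, the case of length $0$ being trivial. By Lemma \ref{singular} it suffices to show that $A_f=0$ if $A_f$ has value $0$. Write $A_f=\sum_lC_l\otimes(p_l/q)$. Here the $C_l$ are shorter reduced polynomials with no word ending in $f$, the polynomial $q$ has degree $r$ and no zeros on $i\RR$, and the $p_l$ are linearly independent polynomials of degree less than $r$.

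Multiply the value on the right by the bounded operator $q(K_f)(1-K_f)^{-r}$, and expand in powers of $S=(1-K_f)^{-1}$. This gives $\sum_{j=1}^rB_jS^j=0$, where the $B_j$ are linear combinations of the $C_l$. By linear independence of the $p_l$, the $C_l$ are in turn linear combinations of the $B_j$. Since $S$ has dense range, $B_1+\sum_{j\ge2}B_jS^{j-1}=0$. The sum here consists of words ending in $f$, and $B_1$ contains no such word. So both have value $0$ by Lemma \ref{singular}. Repeating this step, we see that all $B_j$, and hence all $C_l$, have value $0$. By the induction hypothesis all $C_l$ are zero.
\end{Proof}

\noindent
\textbf{Remark:} Take $M=\Gamma$ and two distinct non--zero generators $f,g$ of a Lie algebra of dimension $d\ge2$. Then $(*)$ holds with $n=d-1$. So every non--trivial identity between their resolvents which holds in all unitary representations has length at least $d$. The identities (\ref{basic}) have length at most $d+1$.

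\begin{Theorem}\label{nogo}
Let $\cF$ be a finite set of at least two analytic vector fields on a compact connected analytic manifold $M_0$, any two of which generate an infinite dimensional Lie algebra. Let $\rho$ be the natural unitary representation of the diffeomorphism group on $\bigoplus_{N\ge1}L^2((T^*M_0)^N)$. Then, for any choice of the groups $V_f$, the resolvents of the generators of $V_f(s)\otimes\rho(\phi^f_s)$, $f\in\cF$, satisfy no polynomial identity other than the consequences of the resolvent equation.
\end{Theorem}
\begin{Proof}
The lifted fields on $(T^*M_0)^N$ are complete and preserve the Liouville volume. Finitely many linearly independent vector fields remain independent after evaluation at suitable finitely many points. So for each $n$, condition $(*)$ holds on $(T^*M_0)^N$ for large $N$. Now apply Lemma \ref{free}.
\end{Proof}

For the Virasoro algebra take $M_0=S^1$, and let $f,g$ be trigonometric polynomial vector fields of different positive degrees. The degree of $[f,g]$ is the sum of these degrees. Iterating this observation shows that $\cF=\{f,g,f+g,[f,g]\}$ satisfies the hypothesis. Let $V$ be a projective unitary representation of ${\rm Diff}_+(S^1)$ with a given central charge \cite{GoWa}. Then $V\otimes\rho$ has the same cocycle. Hence no polynomial identity among these four resolvents expresses additivity or the commutation relation in all unitary representations with that central charge.

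\section{Concluding remarks}

The description of commutation relations by resolvents is not special to canonical systems. It exists for every locally finite Lie algebra, and it encodes integrability as well. The resulting C*--algebra keeps the simple representation theory found in \cite{BuGr1}. In an irreducible representation, the generators which remain finite form a Lie subalgebra and integrate to its group, and the resolvents of all other generators vanish. For almost inner actions of finite dimensional Lie algebras, the action fixes a central extension, and the observable algebra contains a regular image of the corresponding resolvent algebra.

Two questions are left open. First, Theorem \ref{main} uses all large values of the spectral parameters, and we do not know whether finitely many values always suffice. Second, the representations in Theorem \ref{nogo} are not of positive energy. That theorem therefore does not exclude identities for the Virasoro algebra which hold only under the spectrum condition.

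\end{document}
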